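\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,cite,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\curl}{\nabla\times}
\newcommand{\logep}{\lvert\ln\eps\rvert}
\newcommand{\nablaA}{\nabla_{\!A}}
\newcommand{\defeq}{\stackrel{\scriptscriptstyle\textup{def}}{=}}
\newcommand{\step}[1]{\par\smallskip\noindent #1.\ }
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\title[Vortex Annihilation]{A short proof of vortex annihilation in the
Ginzburg-Landau equations, with the sharp time scale}
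\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Iyer and Spirn on the annihilation
of vortices at distance $\eps^\alpha$ from the boundary of a superconductor.
The theorem needs a correction. We prove it with annihilation time
$O(\eps^{2\alpha}\logep)$, and show by an example that the logarithm, which is
absent from the original statement, cannot be removed. We also give a short
proof of their threshold for stochastic nucleation.
\end{abstract}
\maketitle

\section{Introduction.}\label{s:intro}

This paper concerns the lifetime of vortices that form very close to the
boundary of a superconductor. The sample occupies a smooth, bounded, simply
connected domain $\Omega\subset\R^2$, and is described by an order parameter
$u\colon\Omega\to\C$ and a magnetic potential $A\colon\Omega\to\R^2$. In an
applied field of strength $h=h(\eps)$, its energy is
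$G_\eps(u,A)\defeq\int_\Omega g_\eps$, where
\[
 g_\eps\defeq\frac12\abs{\nablaA u}^2+\frac12(\curl A-h)^2
 +\frac{(1-\abs u^2)^2}{4\eps^2}\,,
 \qquad \nablaA\defeq\nabla-iA\,.
\]
The Meissner state is the vortex free configuration $(1,h\nabla^\perp\xi)$,
where $\nabla^\perp=(-\partial_2,\partial_1)$ and
\[
 \Delta\xi=\xi+1\ \text{ in }\Omega\,,\qquad \xi=0\ \text{ on }\partial\Omega\,.
\]
Its energy is $G_m=\frac12h^2\int_\Omega(\abs{\nabla\xi}^2+\xi^2)$.

The evolution is given by the Gor'kov-\'Eliashberg system
\begin{equation}\label{e:GE}
\begin{gathered}
 \partial_\Phi u=\nablaA^2u+\eps^{-2}u(1-\abs u^2)\,,\qquad
 E=\nabla^\perp(\curl A)+j_A\qquad\text{in }\Omega\,,\\
 \nu\cdot\nablaA u=\nu\cdot E=0\,,\qquad \curl A=h\qquad\text{on }\partial\Omega\,.
\end{gathered}
\end{equation}
Here $\partial_\Phi=\partial_t-i\Phi$, $E=\partial_tA-\nabla\Phi$,
$j_A=(iu,\nablaA u)$ and $(a,b)=\operatorname{Re}(a\bar b)$. We work in the
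Coulomb gauge, so that $\dv A=0$ in $\Omega$ and $A\cdot\nu=0$ on
$\partial\Omega$. As usual, solutions are smooth for $t>0$ and $(u,A)$ is
continuous in $H^1$ at $t=0$ (see~\cite{Du} for well posedness). They satisfy
\begin{equation}\label{e:local}
 \partial_tg_\eps+\abs{\partial_\Phi u}^2+\abs E^2
 =\dv(\partial_\Phi u,\nablaA u)+\curl\bigl((\curl A-h)E\bigr)\,,
\end{equation}
and hence
\begin{equation}\label{e:enlaw}
 \frac{d}{dt}G_\eps(u,A)=-D\,,\qquad\text{where }
 D\defeq\int_\Omega\bigl(\abs{\partial_\Phi u}^2+\abs E^2\bigr)\,.
\end{equation}

Without a magnetic field, vortex collisions were analyzed by
Serfaty~\cite{S1,S2} and by Bethuel, Orlandi and Smets~\cite{BOS}. For the
system~\eqref{e:GE}, Iyer and Spirn~\cite{IS} considered data whose energy
exceeds $G_m$ by at most $\pi(1-\alpha)\logep+O(1)$, which is the cost of one
vortex at distance $\eps^\alpha$ from the boundary. Their Theorem~2.1 asserts
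that $\abs u$ is uniformly close to $1$ at some time in
$(\eps^{2\alpha}/2,\eps^{2\alpha})$. The argument relies on two substantial
results from~\cite{S1}: a structure theorem for the forced Ginzburg-Landau
equation, and a lower bound on the forcing in the presence of an unbalanced
cluster of vortices. It also uses pointwise parabolic estimates and
interpolation between dual H\"older spaces.

Our purpose is to replace this by a direct argument. We must say at the outset
that \emph{we do not prove the time window stated in~\cite{IS}, because that
statement is false}. We prove the following.
\begin{enumerate}
\item Under the same hypotheses, the same conclusion holds with
 $\eps^{2\alpha}$ replaced by $K\eps^{2\alpha}\logep$
 (Theorem~\ref{t:annihilation}).
\item This is optimal up to the value of $K$. There are admissible data for
 which a vortex survives until time $c_0\eps^{2\alpha}\logep$
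 (Proposition~\ref{p:persist}).
\item The other theorem of~\cite{IS}, on stochastic nucleation, holds as stated
 and follows from a single two sided bound (Theorem~\ref{t:nucleation}).
\end{enumerate}

Beyond calculus, the proof of Theorem~\ref{t:annihilation} uses only linear
elliptic estimates, Sobolev embedding and the Riemann map. Its core is the
following observation. Around a point where $\abs u$ is not close to $1$, the
Pohozaev identity puts a fixed amount of energy on every scale. On the other
hand, testing the equation with $u\log u$ shows that a long vortex free annulus
of degree zero, with little energy at its ends, cannot hold that much. This
lets us dispense with locating the vortices and finding their degrees.

Several ingredients come from earlier work. The plan of converting a static
estimate into a bound on the dissipation rate is due to Serfaty~\cite{S1,S2}.
The splitting of the energy about the Meissner state is from~\cite{S0}, and its
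control for short times follows~\cite{IS}. Counting bad discs with the Pohozaev
identity goes back to~\cite{BBH,Struwe}, and the estimate on circles is of the
type used in~\cite{Jerrard}. Our annulus estimate is a quantitative form of the
fact that entire solutions with finite potential energy and degree zero are
trivial~\cite{BMR}. The multiplier $u\log u$ merges the customary separate
estimates for the modulus and the phase.

\subsection*{Plan of this paper}
Section~\ref{s:results} contains the precise statements. In
Section~\ref{s:annihilation} we deduce Theorem~\ref{t:annihilation} from a
static lower bound, which is proved in Section~\ref{s:static}.
Section~\ref{s:stochastic} treats the stochastic model, and the example is
constructed in Appendix~\ref{s:persist}.

\section{Main Results.}\label{s:results}

\subsection{Annihilation Times.}
Fix $\alpha\in(0,1)$ and $\gamma\in(0,1]$. Let
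$J(u)\defeq\det\nabla u=\frac12\curl(iu,\nabla u)$, and let $C_0^{0,\gamma}$ be
the space of H\"older functions vanishing on $\partial\Omega$. All asymptotic
notation refers to the limit $\eps\to0$. We assume that
\begin{gather}
 \label{e:field} C_1\logep\leqslant h\leqslant C_2\exp(\logep^{1/2})\,,\\
 \label{e:energy} G_\eps(u^0_\eps,A^0_\eps)-G_m\leqslant\pi(1-\alpha)\logep+C_0\,,
\end{gather}
for constants $C_0,C_1,C_2>0$, and that one of the following holds:
\begin{alignat}{2}
 \label{e:dipole}
 \norm{J(u^0_\eps)-\pi(\delta_{a_\eps^+}-\delta_{a_\eps^-})}_{(C_0^{0,\gamma})^*}
 &=o(\logep/h)\,,\qquad& \abs{a_\eps^+-a_\eps^-}&=\eps^\alpha\,,\\
 \label{e:boundary}
 \norm{J(u^0_\eps)-\pi\delta_{a_\eps}}_{(C_0^{0,\gamma})^*}
 &=o(\logep/h)\,,\qquad& d(a_\eps,\partial\Omega)&=\eps^\alpha\,.
\end{alignat}
These are the hypotheses of~\cite[Theorem~2.1]{IS}, except that we do not need
an absolute value in~\eqref{e:energy}.

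\begin{theorem}\label{t:annihilation}
There is a constant $K=K(\Omega,C_0)$ with the following property. Let
$(u_\eps,A_\eps,\Phi_\eps)$ solve~\eqref{e:GE} in the Coulomb gauge, and assume
\eqref{e:field}, \eqref{e:energy}, and either~\eqref{e:dipole}
or~\eqref{e:boundary}. If
\[
 K\eps^{2\alpha}\logep\leqslant T_\eps=o(h^{-6})\,,
\]
then there are times $t_\eps\in(T_\eps/2,T_\eps)$ such that
\begin{equation}\label{e:annihilated}
 \norm[\big]{1-\abs{u_\eps(t_\eps)}}_{L^\infty(\Omega)}=o(1)\,.
\end{equation}
\end{theorem}

By~\eqref{e:field} we have $\eps^sh\to0$ for every $s>0$. Thus one may take
$T_\eps=K\eps^{2\alpha}\logep$, or $T_\eps=\eps^\delta$ for any
$\delta\in(0,2\alpha)$. The next result shows that one may not take
$T_\eps=\eps^{2\alpha}$.

\begin{proposition}\label{p:persist}
Let $\Omega$ be the unit disc and let $h$ satisfy~\eqref{e:field}. There are
smooth initial data satisfying~\eqref{e:dipole}, \eqref{e:boundary} and
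\[
 G_\eps(u^0_\eps,A^0_\eps)-G_m=\pi(1-\alpha)\logep+O(1)\,,
\]
and a constant $c_0>0$, such that for all small $\eps$
\[
 \inf_\Omega\abs{u_\eps(t)}<\tfrac12
 \qquad\text{whenever}\quad 0\leqslant t\leqslant c_0\eps^{2\alpha}\logep\,.
\]
\end{proposition}

\begin{remark*}
The argument in~\cite{IS} treats $T_\eps=\eps^\delta$ for fixed
$\delta<2\alpha$ (Proposition~4.1 there), and then lets $\delta\to2\alpha$.
This last step fails, since the estimates are not uniform in $\delta$. The
corrected time scale agrees with the heuristic ODE of~\cite{IS}, whose
annihilation time is asymptotic to $\frac12\eps^{2\alpha}\logep$. When comparing
with~\cite{S2}, note that time there is accelerated by a factor of $\logep$.
\end{remark*}

\subsection{The Nucleation Threshold.}
Fix $\lambda>0$. In~\cite{IS} the distance from a thermally forced vortex to
the boundary is modeled by
\begin{equation}\label{e:SDE}
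 da=\frac1{\logep}\Bigl(\lambda h-\frac1a\Bigr)\,dt+\sqrt{2\beta_\eps}\,dW\,,
 \qquad a(0)=\eps^\alpha\,,
\end{equation}
where $\beta_\eps>0$ and $W$ is a Brownian motion. Let $p_\eps$ be the
probability that $a$ leaves $(0,1/(\lambda h))$ through the right endpoint.
Then $N_\eps\defeq1-(1-p_\eps)^{\eps^{-\alpha}}$ represents the chance that at
least one of $\eps^{-\alpha}$ independent vortices nucleates.

\begin{theorem}\label{t:nucleation}
Suppose $h\to\infty$, and $\eps^sh\to0$ for every $s>0$.
\begin{enumerate}
\item If $\limsup\beta_\eps\ln h<\alpha$, then $N_\eps\to0$.
\item If $\liminf\beta_\eps\ln h>\alpha$, then $N_\eps\to1$.
\end{enumerate}
\end{theorem}

This is~\cite[Theorem~2.3]{IS}, without the additional assumption
$\beta_\eps\to0$ made there in the second part.

\section{Annihilation Times.}\label{s:annihilation}

We drop the subscript $\eps$ from the solution, write $\norm\cdot_p$ for the
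norm in $L^p(\Omega)$, and set
\[
 e_\eps(u)\defeq\frac12\abs{\nabla u}^2+\frac{(1-\abs u^2)^2}{4\eps^2}\,.
\]
Theorem~\ref{t:annihilation} rests on the following static lower bound.

\begin{proposition}\label{p:static}
For each $\sigma\in(0,\frac12]$ there is $C_\sigma>0$, depending only on
$\sigma$ and $\Omega$, such that the following holds. Let
$u\in C^2(\overline\Omega)$ satisfy
\begin{equation}\label{e:static}
 \Delta u+\eps^{-2}u(1-\abs u^2)=f\ \text{ in }\Omega\,,\qquad
 \partial_\nu u=0\ \text{ on }\partial\Omega\,,
\end{equation}
and suppose $\abs{1-\abs{u(x_0)}}\geqslant\sigma$ for some
$x_0\in\overline\Omega$. Let $R\in(0,1]$ and
$\mathcal E\defeq\int_{\Omega\cap B_R(x_0)}e_\eps(u)$. If
$R\norm f_2\sqrt{1+\mathcal E}\leqslant1$, then
\[
 \mathcal E\geqslant k\pi\ln\frac R\eps-C_\sigma\,,
\]
where $k=2$ if $u$ has no zeros in $\overline\Omega$, and $k=1$ otherwise.
\end{proposition}

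To apply it we need to know that the magnetic field is negligible on small
scales. Put $A'\defeq A-h\nabla^\perp\xi$, and define the following functions
of time:
\begin{gather*}
 H\defeq G_\eps(u,A)-G_m\,,\qquad
 M\defeq-h\int_\Omega\nabla^\perp\xi\cdot(j_A+A)\,,\\
 F\defeq\int_\Omega\Bigl(\frac12\abs{\nabla_{\!A'}u}^2+\frac12(\curl A')^2
 +\frac{(1-\abs u^2)^2}{4\eps^2}\Bigr)\,.
\end{gather*}

\begin{lemma}\label{l:magnetic}
Suppose $1\leqslant h\leqslant1/\eps$ and $H(0)\leqslant h^2$. The following
hold at all times, with constants depending only on $\Omega$.
\begin{enumerate}
\item[(a)] $H=F+M+O(\eps h^3)$, and $M=2h\int_\Omega\xi J(u)+O(\eps h^3)$.
\item[(b)] $\abs{M(t)-M(0)}\leqslant Ch^3\sqrt t$.
\item[(c)] If $\abs{u(t)}\geqslant\frac12$ in $\Omega$, then
 $\abs{M(t)}\leqslant C\eps h^3$.
\item[(d)] For every measurable $U\subset\Omega$,
 \[
  \int_Ue_\eps(u)-Ch^2\abs U^{1/8}\leqslant\int_Ug_\eps
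  \leqslant F+Ch^2\abs U^{1/8}\,.
 \]
\item[(e)] For $t>0$, $u(t)$ satisfies~\eqref{e:static} with
 $\norm f_2\leqslant C(\sqrt{D(t)}+h^4)$.
\end{enumerate}
\end{lemma}

We first show how these two results imply the theorem.

\begin{proof}[Proof of Theorem~\ref{t:annihilation}]
Throughout, $\eps$ is small, so that Lemma~\ref{l:magnetic} applies.

\step1 Since $\xi$ is Lipschitz and vanishes on $\partial\Omega$, each
of~\eqref{e:dipole} and~\eqref{e:boundary} gives
$\int_\Omega\xi J(u^0)=o(\logep/h)+O(\eps^\alpha)$. Hence $M(0)=o(\logep)$
by~(a). Define
\[
 \Theta(t)\defeq H(t)-M(0)+2\,,\qquad \ell(t)\defeq\eps e^{\Theta(t)/\pi}\,.
\]
Both are nonincreasing, and~\eqref{e:energy} gives
$\Theta(0)\leqslant\pi\logep$ and $\ell(0)\leqslant\eps^{\alpha-o(1)}$. Let
$T=o(h^{-6})$. By (a), (b) and~(d),
\begin{equation}\label{e:Theta}
 1+\int_{\Omega\cap B_R(x_0)}e_\eps(u(t))\leqslant\Theta(t)
 \qquad\text{for } t\leqslant T,\ R\leqslant\eps^{\alpha/2},\
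 x_0\in\overline\Omega\,.
\end{equation}
In particular $\Theta\geqslant1$ on $[0,T]$.

\step2 We claim that there is $K_0=K_0(\Omega)$ such that~\eqref{e:annihilated}
holds at some time in $(T/2,T)$, provided
\begin{equation}\label{e:T}
 K_0\,\ell(0)^2\logep\leqslant T=o(h^{-6})\,.
\end{equation}
By~\eqref{e:enlaw} we have $(\ell^2)'=-\frac2\pi D\ell^2$, so there is
$t\in(T/2,T)$ at which $D\ell^2\leqslant\pi\ell(0)^2/T$. We work at this time.
Fix $\Lambda$ so that $\frac\pi2\ln(\Lambda^2/\pi)>C_{1/2}$, and set
\[
 R\defeq\Lambda\,\ell(t)\sqrt{\logep/\Theta(t)}\leqslant\eps^{\alpha/2}\,.
\]
By~(e) and~\eqref{e:T},
\[
 R\norm f_2\sqrt\Theta\leqslant C\Lambda\,\ell\sqrt{\logep}\,(\sqrt D+h^4)
 \leqslant\frac{C\Lambda}{\sqrt{K_0}}+o(1)\leqslant1\,,
\]
if $K_0$ is large enough. Suppose now that $\abs{1-\abs u}\geqslant\sigma$ at
some point. Then~\eqref{e:Theta} and Proposition~\ref{p:static} give
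$\Theta\geqslant k\pi\ln(R/\eps)-C_\sigma$, that is,
\begin{equation}\label{e:contra}
 (k-1)\Theta+\frac{k\pi}2\ln\frac{\Lambda^2\logep}{\Theta}\leqslant C_\sigma\,.
\end{equation}
As $\Theta\leqslant\pi\logep$, the choice of $\Lambda$ rules this out for
$\sigma=\frac12$. So $u$ has no zeros, and $k=2$. The left side
of~\eqref{e:contra} is then $\Theta-\pi\ln\Theta+\pi\ln(\Lambda^2\logep)$, which
tends to infinity. Thus~\eqref{e:contra} fails for every fixed $\sigma$ once
$\eps$ is small, and the claim follows.

\step3 The choice $T=\eps^\alpha$ satisfies~\eqref{e:T}. Therefore
$\abs u\geqslant\frac12$ at some time before $\eps^\alpha$, and (b) and~(c) show
that in fact $M(0)=o(1)$. Now~\eqref{e:energy} gives
$\ell(0)\leqslant e^{(C_0+3)/\pi}\eps^\alpha$. A second application of the
claim proves the theorem, with $K=K_0e^{2(C_0+3)/\pi}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:magnetic}]
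In the Coulomb gauge $\norm A_{W^{1,p}}\leqslant C_p\norm{\curl A}_p$ for
$1<p<\infty$. Together with~\eqref{e:enlaw} and $G_m\leqslant Ch^2$, this gives
\[
 \norm{\nablaA u}_2+\norm A_{H^1}+\frac1\eps\norm{1-\abs u^2}_2\leqslant Ch\,,
 \qquad \norm u_4\leqslant C\,,\qquad \int_0^\infty D\leqslant Ch^2\,.
\]
We will also use that $\nabla^\perp\xi$ is orthogonal to gradients, since
$\xi=0$ on $\partial\Omega$.

\step{(a)} We have
\begin{gather}
 \label{e:shift}
 \nablaA u=\nabla_{\!A'}u-ihu\nabla^\perp\xi\,,\qquad \curl A-h=\curl A'+h\xi\,,\\
 \notag j_A+A=(iu,\nabla u)+(1-\abs u^2)A\,.
\end{gather}
Expanding the squares in $G_\eps$ and using
$\int_\Omega\xi\,\curl A'=-\int_\Omega\nabla^\perp\xi\cdot A'$ yields
\[
 H=F+M+\frac{h^2}2\int_\Omega\abs{\nabla\xi}^2(1-\abs u^2)\,,
\]
and an integration by parts yields
\[
 M=2h\int_\Omega\xi J(u)-h\int_\Omega(1-\abs u^2)\,\nabla^\perp\xi\cdot A\,.
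\]
The last term in each formula is $O(\eps h^3)$.

\step{(b)} The relation
$\partial_\Phi\nablaA u=\nablaA\partial_\Phi u-iEu$ gives
\[
 \partial_t(j_A+A)=2(i\partial_\Phi u,\nablaA u)+(1-\abs u^2)E
 +\nabla\bigl(\Phi+(iu,\partial_\Phi u)\bigr)\,.
\]
So $\abs{M'}\leqslant Ch^2\sqrt D$, and (b) follows by the Cauchy-Schwarz
inequality.

\step{(c)} Writing $u=\abs ue^{i\varphi}$, we find
\begin{equation}\label{e:novortex}
 \abs{j_A+A-\nabla\varphi}=\abs{(1-\abs u^{-2})j_A}
 \leqslant2\abs{1-\abs u^2}\,\abs{\nablaA u}\,.
\end{equation}
The right side is $O(\eps h^2)$ in $L^1$.

\step{(d)} By H\"older's inequality,
$\norm{Au}_{L^2(U)}\leqslant\norm A_8\norm u_4\abs U^{1/8}
\leqslant Ch\abs U^{1/8}$, and likewise for $A'$. Hence $\nabla u$,
$\nablaA u$ and $\nabla_{\!A'}u$ are all $O(h)$ in $L^2(U)$, and differ there by
$O(h\abs U^{1/8})$. By~\eqref{e:shift}, the same is true of $\curl A-h$ and
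$\curl A'$. This proves~(d).

\step{(e)} In the Coulomb gauge, \eqref{e:static} holds with
$f=\partial_\Phi u+2iA\cdot\nablaA u-\abs A^2u$. The first term has $L^2$ norm at
most $\sqrt D$, and the last at most $\norm A_8^2\norm u_4\leqslant Ch^2$. For
the middle one, $\nabla^\perp(\curl A)=E-j_A$ and
$\norm{j_A}_{4/3}\leqslant Ch$, so the Sobolev inequality gives
$\norm{\curl A}_4\leqslant C(h+\sqrt D)$. Since
\[
 \norm A_\infty\leqslant C\norm{\curl A}_3
 \leqslant C\norm{\curl A}_2^{1/3}\norm{\curl A}_4^{2/3}\,,
\]
Young's inequality gives
$\norm{A\cdot\nablaA u}_2\leqslant Ch^{4/3}(h+\sqrt D)^{2/3}
\leqslant C(h^4+\sqrt D)$.
\end{proof}

\section{The Static Lower Bound.}\label{s:static}

We prove Proposition~\ref{p:static} by reflecting across the boundary and
applying an interior estimate twice. Flattening the boundary introduces a
weight, so we consider
\begin{equation}\label{e:weighted}
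 \Delta v+\frac\omega{\eps^2}\,v(1-\abs v^2)=\tilde f\,,
\end{equation}
where $\omega$ is positive and Lipschitz, with
$\omega+\omega^{-1}+\abs{\nabla\omega}\leqslant\Gamma$. Set
\[
 V\defeq\frac{\omega(1-\abs v^2)^2}{4\eps^2}\,,\qquad
 \tilde e\defeq\frac12\abs{\nabla v}^2+V\,,
\]
and call a point \emph{bad} if $\abs{1-\abs v}\geqslant\sigma$ there.

\begin{lemma}\label{l:disc}
Given $\sigma\in(0,\frac12]$ and $\Gamma$, there are $\theta\in(0,1)$ and $C$
such that the following holds. Let $B_{r_0}\subset B_S$ be concentric discs, and
let $v\in C^2(\overline{B_S})$ solve~\eqref{e:weighted}. Suppose that $B_{r_0}$
contains a disc of radius $\eps$ centered at a bad point, and that
\begin{equation}\label{e:small}
 S\leqslant\theta\,,\qquad
 S\norm{\tilde f}_{L^2(B_S)}\bigl(1+\norm{\nabla v}_{L^2(B_S)}\bigr)\leqslant\theta\,.
\end{equation}
Then
\[
 \int_{B_S\setminus B_{r_0}}\tilde e\geqslant\pi\ln\frac S{r_0}-C\,.
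\]
If $v$ has degree zero on every circle $\partial B_r$ on which it has no zeros,
then $\pi$ can be replaced by $4\pi$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:static}]
A Riemann map $\Psi_0$ from the unit disc onto $\Omega$ is smooth up to the
boundary, and its derivative does not vanish
there~\cite[Theorems~3.5 and~3.6]{Pommerenke}. For a suitable angle
$\vartheta$, the map $\Psi(z)\defeq\Psi_0(e^{i\vartheta}\frac{i-z}{i+z})$ takes
the upper half plane onto $\Omega$, and takes a point $y=id$ with $d\in[0,1]$ to
$x_0$. Extend
\[
 v\defeq u\circ\Psi\,,\qquad \omega\defeq\abs{\Psi'}^2\,,\qquad
 \tilde f\defeq\omega\,(f\circ\Psi)
\]
evenly across the real axis. By the Neumann condition $v$ is $C^2$, and it
solves~\eqref{e:weighted} in $B_2(0)$ with $\Gamma=\Gamma(\Omega)$. In the upper
half plane, $\tilde e\,dz$ is the pullback of $e_\eps(u)\,dx$.

Let $S=\theta'R$, where $\theta'$ is small depending on $\sigma$ and $\Omega$.
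We may assume $S\geqslant\eps$, as otherwise the assertion is trivial. The upper
part of $B_{3S}(y)$ is mapped by $\Psi$ into $B_R(x_0)$, and it contains the
reflection of the lower part. Hence, on $B_{3S}(y)$, the $L^2$ norms of
$\nabla v$ and $\tilde f$ are at most $2\sqrt{\mathcal E}$ and $C\norm f_2$. So
if $\theta'$ is small, \eqref{e:small} holds for every disc contained in
$B_{3S}(y)$.

Put $s\defeq\min\{\max\{d,\eps\},S\}$. If $s>\eps$, then $B_s(y)$ lies in the
upper half plane, and Lemma~\ref{l:disc} with $r_0=\eps$ shows that it carries
energy at least $k\pi\ln(s/\eps)-C$.

If $s<S$, then $B_s(y)\subset B_{2s}(0)\subset B_{2S}(0)\subset B_{3S}(y)$.
Being even, $v$ has degree zero on every circle centered at $0$ on which it has
no zeros. By Lemma~\ref{l:disc} and symmetry, the upper half of
$B_{2S}(0)\setminus B_{2s}(0)$ carries energy at least $2\pi\ln(S/s)-C$.

The two regions are disjoint, so $\mathcal E\geqslant k\pi\ln(S/\eps)-C$.
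\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:disc}]
Center the discs at $0$, and note that $r_0\geqslant\eps$. Constants may depend
on $\sigma$ and $\Gamma$, and unmarked norms are taken in $L^2(B_S)$. Define
\[
 P(r)\defeq r\int_{\partial B_r}\tilde e\,,\qquad\text{so that}\qquad
 \int_{B_S\setminus B_{r_0}}\tilde e=\int_{r_0}^SP(r)\,\frac{dr}r\,.
\]
Call $r\in[r_0,S]$ \emph{cheap} if $P(r)\leqslant4\pi$, and $v$ has no zeros and
degree zero on $\partial B_r$. The point is to show that the cheap radii have
bounded measure with respect to $dr/r$.

\step1 There is $c_1\in(0,1]$, independent of $\theta$, such that
\begin{equation}\label{e:bad}
 \int_{B_\eps(x)}V\geqslant c_1\qquad
 \text{if $x$ is bad and } B_\eps(x)\subset B_S\,.
\end{equation}
Indeed, suppose the integral is at most $1$, and let
$\hat v(\zeta)=v(x+\eps\zeta)$. Then $\hat v$ is bounded in $L^4(B_1)$. Since
$\eps\norm{\tilde f}\leqslant1$, equation~\eqref{e:weighted} bounds
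$\Delta\hat v$ in $L^{4/3}(B_1)$. So $\hat v$ is bounded in
$W^{2,4/3}(B_{1/2})\subset C^{0,1/2}(B_{1/2})$. Thus
$\abs{1-\abs{\hat v}}\geqslant\sigma/2$ on a disc of fixed radius, which
gives~\eqref{e:bad}.

\step2 Testing~\eqref{e:weighted} with $x\cdot\nabla v$ gives the Pohozaev
identity
\[
 \int_{B_r}(2+x\cdot\nabla\ln\omega)\,V
 =P(r)-r\int_{\partial B_r}\abs{\partial_rv}^2
 +\int_{B_r}(\tilde f,x\cdot\nabla v)\,.
\]
Take $\theta\leqslant\min\{c_1/2,\Gamma^{-2}\}$. Then~\eqref{e:small} implies
$\int_{B_r}V\leqslant P(r)+c_1/2$. In view of~\eqref{e:bad},
\begin{equation}\label{e:poho}
 P(r)\geqslant\frac{c_1}2\ \text{ for all }r\in[r_0,S]\,,\qquad
 \int_{B_r}V\leqslant4\pi+1\ \text{ for cheap }r\,.
\end{equation}

\step3 Let $r_1<r_2$ be cheap, and suppose that the annulus
$\mathcal A=\{r_1\leqslant\abs x\leqslant r_2\}$ contains no bad point. We claim
that $L\defeq\ln(r_2/r_1)$ is less than a constant $L_0\geqslant2$.

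On $\mathcal A$ the modulus $\rho=\abs v$ lies in $[\frac12,\frac32]$ and the
degree is zero, so $v=e^w$ for a single valued function $w$. Since
$\nabla(vw)=(1+w)\nabla v$, testing~\eqref{e:weighted} with $vw$ gives
\begin{multline}\label{e:log}
 \int_{\mathcal A}\Bigl((1+\ln\rho)\abs{\nabla v}^2
 +\frac\omega{\eps^2}\,\rho^2(\rho^2-1)\ln\rho\Bigr)\\
 =\int_{\partial\mathcal A}(\partial_\nu v,vw)-\int_{\mathcal A}(\tilde f,vw)\,.
\end{multline}
The integrand on the left is at least $c\,\tilde e$ for an absolute constant
$c>0$. By~\eqref{e:poho}, the left side is at least $cc_1L/2$.

We now bound the right side. Both radii are cheap, so
$\int_{\partial\mathcal A}\abs{\nabla v}\leqslant C$, and $w$ has bounded
oscillation on each boundary circle. After multiplying $v$ and $\tilde f$ by a
unimodular constant, we may assume that $\abs w\leqslant C$ on
$\partial B_{r_1}$. Then $\abs{w-i\kappa}\leqslant C$ on $\partial B_{r_2}$ for
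some $\kappa\in\R$. The Cauchy-Schwarz inequality along rays gives
\[
 \int_0^{2\pi}\abs{w(re^{i\phi})-w(r_1e^{i\phi})}^2\,d\phi
 \leqslant L\int_{\mathcal A}\abs{\nabla w}^2\leqslant4L\norm{\nabla v}^2
\]
for $r\in[r_1,r_2]$, and therefore
\[
 \abs\kappa+r_2^{-1}\norm w_{L^2(\mathcal A)}
 \leqslant C\bigl(1+\sqrt L\,\norm{\nabla v}\bigr)\,.
\]
Since $\dv(\nabla v,iv)=(\tilde f,iv)$, the boundary term in~\eqref{e:log}
equals
\[
 O(1)+\kappa\int_{\partial B_{r_2}}(\partial_rv,iv)
 =O(1)+\kappa\int_{B_{r_2}}(\tilde f,iv)\,.
\]
Moreover $\norm v_{L^2(B_{r_2})}\leqslant Cr_2$, by~\eqref{e:poho} and the
inequality $\abs v^2\leqslant2+C\eps^2V$. Using~\eqref{e:small}, we conclude
that the right side of~\eqref{e:log} is at most
\[
 C+Cr_2\norm{\tilde f}\bigl(1+\sqrt L\,\norm{\nabla v}\bigr)
 \leqslant C(1+\sqrt L)\,.
\]
So $L\leqslant C(1+\sqrt L)$, which proves the claim.

\step4 Let $r_1<\dots<r_n$ be cheap radii with
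$\ln(r_{j+1}/r_j)\geqslant L_0$. By Step~3 there are bad points $x_j$ with
$r_j\leqslant\abs{x_j}\leqslant r_{j+1}$. The discs $B_\eps(x_j)$ with $j$ odd
and $j\leqslant n-2$ are disjoint and lie in $B_{r_n}$. Hence
$c_1(n-2)/2\leqslant4\pi+1$, by~\eqref{e:bad} and~\eqref{e:poho}. If $n$ is
maximal, every cheap radius $r$ satisfies $\abs{\ln(r/r_j)}<L_0$ for some $j$.
So the cheap radii have $dr/r$ measure at most $2nL_0\leqslant C$.

\step5 It remains to consider the radii that are not cheap. Note that
$(1-\abs v)^2\leqslant C\eps^2V$ and
$\abs{1-\abs v}\,\abs{\nabla v}\leqslant C\eps\tilde e$. For $r\geqslant\eps$,
this gives
\[
 \max_{\partial B_r}(1-\abs v)^2
 \leqslant\int_{\partial B_r}\Bigl(\frac{(1-\abs v)^2}{2\pi r}
 +2\abs{1-\abs v}\,\abs{\nabla v}\Bigr)\leqslant\frac{C\eps}r\,P(r)\,.
\]
If $r$ is not cheap, one of three things happens. Either $P(r)>4\pi$. Or
$P(r)\leqslant4\pi$ and $v$ vanishes somewhere on $\partial B_r$, in which case
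$r\leqslant C\eps$. Or $P(r)\leqslant4\pi$ and $v$ has nonzero degree on
$\partial B_r$, in which case
\[
 P(r)\geqslant\pi\min_{\partial B_r}\abs v^2\geqslant\pi-C\sqrt{\eps/r}\,.
\]
Discard the cheap radii and those in $[\eps,C\eps]$, and integrate against
$dr/r$. This proves the first assertion. Under the additional hypothesis the
third case does not occur, which proves the second.
\end{proof}

\section{The Nucleation Threshold.}\label{s:stochastic}

We now prove Theorem~\ref{t:nucleation}. As in~\cite{IS} we start from the exact
formula for $p_\eps$, but we need no case distinctions. Set
\[
 n\defeq\frac1{\beta_\eps\logep}\,,\qquad z\defeq\lambda h\eps^\alpha\,,\qquad
 \psi(y)\defeq\int_0^yx^ne^{-nx}\,dx\,,
\]
and take $\eps$ so small that $z<1$. The drift in~\eqref{e:SDE} is negative on
$(0,1/(\lambda h))$, so the exit time is almost surely finite, by comparison
with Brownian motion. By It\^o's formula, $\psi(\lambda ha)$ stopped at this
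time is a bounded martingale. Hence
\[
 p_\eps=\frac{\psi(z)}{\psi(1)}
 =z^{n+1}\,\frac{\int_0^1x^ne^{-nzx}\,dx}{\int_0^1x^ne^{-nx}\,dx}\,,
 \qquad\text{and so}\qquad z^{n+1}\leqslant p_\eps\leqslant e^nz^{n+1}\,.
\]
Let $Q\defeq\eps^{-\alpha}p_\eps$. Since $\ln z=-(\alpha+o(1))\logep$, we obtain
\[
 \ln Q=\ln(\lambda h)+n\bigl(\ln z+O(1)\bigr)
 =\Bigl(1+o(1)-\frac{\alpha+o(1)}{\beta_\eps\ln h}\Bigr)\ln h\,.
\]
Thus $Q\to0$ in the first case of the theorem, and $Q\to\infty$ in the second.
The inequalities $1-e^{-Q}\leqslant N_\eps\leqslant Q$ finish the proof.\qed

\appendix
\section{Necessity of the Logarithm.}\label{s:persist}

Here we prove Proposition~\ref{p:persist}, using the localized energy argument
for slow vortex motion from~\cite{Lin,JSdyn}. Nothing in this appendix is needed
for the two theorems.

Let $\norm\mu_*$ be the supremum of $\int\phi\,d\mu$ over $1$-Lipschitz
functions $\phi$ on $B_1$ that vanish on $\partial B_1$. We use the following
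standard result, which originates in~\cite{Jerrard,Sandier,JS} and can be found
in this form in~\cite[Theorem~4.1]{AP}. Suppose that $\eps'\to0$ and
$\int_{B_1}e_{\eps'}(v_{\eps'})\leqslant C\abs{\ln\eps'}$. Then, along a
subsequence, $J(v_{\eps'})$ converges in $\norm\cdot_*$ to a finite sum
$\pi\sum d_j\delta_{b_j}$, with distinct $b_j\in B_1$ and nonzero integers
$d_j$. Moreover, for every small disc $U$ centered at one of the $b_j$,
\begin{equation}\label{e:gamma}
 \liminf\Bigl(\int_Ue_{\eps'}(v_{\eps'})-\pi\abs{\ln\eps'}\Bigr)>-\infty\,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:persist}]
\leavevmode
\step1 Let $a=1-\eps^\alpha$, $\eps'=\eps^{1-\alpha}$ and
$m(z)=(z-a)/(1-az)$. Fix a smooth nondecreasing function $\eta$ with
$\eta(s)=s$ near $0$ and $\eta(s)=1$ for $s\geqslant1$, and define
\[
 u^0\defeq\eta\Bigl(\frac{\abs m}{\eps'}\Bigr)\frac m{\abs m}\,,\qquad
 A^0\defeq h\nabla^\perp\xi\,.
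\]
Then $\partial_\nu u^0=0$ on $\partial\Omega$. The core $\{\abs m<\eps'\}$ lies
in $B_{4\eps}(a)$. Outside the core, $\abs{u^0}=1$ and
$\abs{\nabla u^0}=\abs{m'/m}\leqslant2/\abs{z-a}$. By conformal invariance of the
Dirichlet integral, $F(0)=\pi\abs{\ln\eps'}+O(1)$.

The Jacobian $J(u^0)$ is nonnegative, has mass $\pi$, and is supported in the
core. This gives~\eqref{e:boundary} with $a_\eps=a$. It also
gives~\eqref{e:dipole}, for any two points at distance $\eps^\alpha$, since all
the measures involved have norm $O(\eps^{\alpha\gamma})$. By
Lemma~\ref{l:magnetic}(a), $M(0)=o(1)$ and $H(0)=\pi\abs{\ln\eps'}+O(1)$, as
required.

\step2 Suppose that no constant $c_0$ works. Then, along a sequence $\eps\to0$,
there are times $t_\eps=o(\eps^{2\alpha}\logep)$ at which
$\abs u\geqslant\frac12$ in $\Omega$. For $t\leqslant t_\eps$,
Lemma~\ref{l:magnetic} gives
\begin{equation}\label{e:upper}
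 \int_{B_{\eps^\alpha}(a)}e_\eps(u)-o(1)\leqslant\int_{B_{\eps^\alpha}(a)}g_\eps
 \leqslant H(t)+o(1)\leqslant\pi\abs{\ln\eps'}+C\,.
\end{equation}
Let $v(x,t)=u(a+\eps^\alpha x,t)$ for $x\in B_1$, so that the first integral
in~\eqref{e:upper} equals $\int_{B_1}e_{\eps'}(v)$. The continuous function
$t\mapsto\norm{J(v(t))-\pi\delta_0}_*$ is $o(1)$ at $t=0$. At $t=t_\eps$ it is
$\pi+o(1)$, because~\eqref{e:novortex}, applied to $v$ with $A=0$, shows that
$\norm{J(v(t_\eps))}_*\to0$. So it equals $1$ at some time $s_\eps<t_\eps$.

\step3 Along a subsequence, $J(v(s_\eps))$ converges to a measure
$\pi\sum d_j\delta_{b_j}$ at distance $1$ from $\pi\delta_0$. Integer multiples
of $\pi\delta_0$ have norm in $\pi\mathbb Z$, so some $b_j$ is nonzero. Take a
small disc $U$ centered at $b_j$, and a cutoff
$\chi_0\in C_c^\infty(B_1\setminus\{0\};[0,1])$ equal to $1$ on $U$. Set
$\chi(x)=\chi_0(\eps^{-\alpha}(x-a))$. By~\eqref{e:gamma} and
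Lemma~\ref{l:magnetic}(d),
\begin{equation}\label{e:lower}
 \int_\Omega\chi g_\eps(s_\eps)\geqslant\pi\abs{\ln\eps'}-C\,.
\end{equation}
Comparing with~\eqref{e:upper}, we see that
$\int_0^{s_\eps}D=H(0)-H(s_\eps)\leqslant C$. Also
$\int_\Omega\chi g_\eps(0)\leqslant C$, by the bounds in Step~1. Now
multiply~\eqref{e:local} by $\chi$, integrate, and use~\eqref{e:upper}:
\[
 \int_\Omega\chi g_\eps(s_\eps)
 \leqslant C+\frac C{\eps^\alpha}\int_0^{s_\eps}\sqrt{D\logep}\,dt
 \leqslant C+\frac{C\sqrt{s_\eps\logep}}{\eps^\alpha}=o(\logep)\,.
\]
This contradicts~\eqref{e:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} R.~Alicandro and M.~Ponsiglione.
Ginzburg-Landau functionals and renormalized energy: a revised
$\Gamma$-convergence approach.
\emph{J. Funct. Anal.}, 266:4890--4907, 2014.

\bibitem{BBH} F.~Bethuel, H.~Brezis, and F.~H\'elein.
\emph{Ginzburg-Landau Vortices}. Birkh\"auser, Boston, 1994.

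\bibitem{BOS} F.~Bethuel, G.~Orlandi, and D.~Smets.
Collisions and phase-vortex interactions in dissipative Ginzburg-Landau dynamics.
\emph{Duke Math. J.}, 130:523--614, 2005.

\bibitem{BMR} H.~Brezis, F.~Merle, and T.~Rivi\`ere.
Quantization effects for $-\Delta u=u(1-\abs u^2)$ in $\R^2$.
\emph{Arch. Rational Mech. Anal.}, 126:35--58, 1994.

\bibitem{Du} Q.~Du.
Global existence and uniqueness of solutions of the time-dependent
Ginzburg-Landau model for superconductivity.
\emph{Appl. Anal.}, 53:1--17, 1994.

\bibitem{IS} G.~Iyer and D.~Spirn.
A model for vortex nucleation in the Ginzburg-Landau equations.
\emph{J. Nonlinear Sci.}, 27:1933--1956, 2017.
Statements and numbering are quoted from arXiv:1610.06888.

\bibitem{Jerrard} R.~L. Jerrard.
Lower bounds for generalized Ginzburg-Landau functionals.
\emph{SIAM J. Math. Anal.}, 30:721--746, 1999.

\bibitem{JSdyn} R.~L. Jerrard and H.~M. Soner.
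Dynamics of Ginzburg-Landau vortices.
\emph{Arch. Rational Mech. Anal.}, 142:99--125, 1998.

\bibitem{JS} R.~L. Jerrard and H.~M. Soner.
The Jacobian and the Ginzburg-Landau energy.
\emph{Calc. Var. Partial Differential Equations}, 14:151--191, 2002.

\bibitem{Lin} F.-H. Lin.
Some dynamical properties of Ginzburg-Landau vortices.
\emph{Comm. Pure Appl. Math.}, 49:323--359, 1996.

\bibitem{Pommerenke} Ch.~Pommerenke.
\emph{Boundary Behaviour of Conformal Maps}. Springer, Berlin, 1992.

\bibitem{Sandier} E.~Sandier.
Lower bounds for the energy of unit vector fields and applications.
\emph{J. Funct. Anal.}, 152:379--403, 1998.

\bibitem{S0} S.~Serfaty.
Local minimizers for the Ginzburg-Landau energy near critical magnetic field.~I.
\emph{Commun. Contemp. Math.}, 1:213--254, 1999.

\bibitem{S1} S.~Serfaty.
Vortex collisions and energy-dissipation rates in the Ginzburg-Landau heat flow.
Part~I: Study of the perturbed Ginzburg-Landau equation.
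\emph{J. Eur. Math. Soc.}, 9:177--217, 2007.

\bibitem{S2} S.~Serfaty.
Vortex collisions and energy-dissipation rates in the Ginzburg-Landau heat flow.
Part~II: The dynamics.
\emph{J. Eur. Math. Soc.}, 9:383--426, 2007.

\bibitem{Struwe} M.~Struwe.
On the asymptotic behavior of minimizers of the Ginzburg-Landau model in
2~dimensions.
\emph{Differential Integral Equations}, 7:1613--1624, 1994.

\end{thebibliography}
\end{document}
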